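\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\X}{\bb{X}}
\newcommand{\HH}{\bb{H}}
\newcommand{\tmix}{t_{\rm mix}}

\begin{document}

\title{A short proof of the universality of trap models\\ in the ergodic time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place i.i.d.\ heavy-tailed traps of index $0<\alpha<1$ on the vertices
of a large, possibly random, graph. Jara, Landim and Teixeira proved
under general conditions that the random walk among these traps
converges, in the ergodic time scale, to a $K$-process. We give a short
and elementary proof. The traces of the walk and of the limit on
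finitely many traps are coupled so as to coincide, and a deterministic
lemma on time changes carries the coupling over to the full
trajectories. A second moment hypothesis is relaxed to a first moment
one. We also show, by an example, that the isomorphisms in the
definition of a pseudo-transitive graph must be required to preserve
degrees.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A trap model is a random walk on a graph whose mean waiting times are
random and heavy-tailed. Such walks were proposed as a description of
aging in glassy systems \cite{bou}; see \cite{bc} for a survey. On a
finite graph aging ends in the ergodic time scale, in which the walk
travels between the deepest traps. Fontes and Mathieu \cite{fm}
identified the limit in this scale on the complete graph and called it
the $K$-process. The same limit was then found on the hypercube
\cite{fl} and on the torus of dimension $d\ge 2$ \cite{jlt1}.

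Jara, Landim and Teixeira \cite{jlt2} explained this coincidence. They
derived the convergence from a few hypotheses on the graph, which they
verified for the hypercube, the torus, random regular graphs and the
giant component of the Erd\H{o}s--R\'enyi graph. The purpose of this
article is to give a short proof of their general theorems.

Let $G_N$, $N\ge 1$, be finite connected graphs, possibly random, with
vertex sets $V_N$. We suppose that $\bb V=|V_N|$ tends to infinity in
probability. Independently of $G_N$, take i.i.d.\ copies of a positive
random variable $W$ whose tail $\bb P[W>t]$ is regularly varying with
index $-\alpha$, $0<\alpha<1$. List the vertices in a uniformly random
order $x_1,\dots,x_{\bb V}$, independently of these copies, and let
$W_{x_j}$ be the $j$-th largest of the first $\bb V$ copies. The graph,
the order and the weights form the \emph{environment}. The trap model
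is the Markov chain $X_t=X^N_t$ with generator
\[
(\mc L_N f)(x) \;=\; \frac 1{\deg(x)\, W_x} \sum_{y\sim x} [f(y)-f(x)]\;.
\]

\medskip\noindent{\bf Heuristics.}
Keep $m$ fixed and watch the walk only while it is on
$\{x_1,\dots,x_m\}$. After escaping from one of these traps it mixes
before finding another, and reversibility determines which one it
finds. The jump rates of this trace therefore approach those of the
trace of the $K$-process on $\{1,\dots,m\}$. Two chains on a finite set
with nearly equal rates can be made to coincide for a long time, and
this remains true if $m$ grows slowly with $N$. Restoring the deleted
pieces of the two trajectories shifts time only slightly. Such a shift
is harmless, because the $K$-process is constant around almost every
instant.

\medskip
Several ingredients come from earlier work. The study of a chain
through its trace, together with a bound on the time spent elsewhere,
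is the method of Beltr\'an and Landim \cite{bl}. It was applied to the
torus in \cite{jlt1}, where the number of traps is first fixed and then
allowed to grow slowly. Landim \cite{l} developed a topology in which
these two pieces of information yield convergence of the whole path.
Lemma \ref{rates} below is a version of the hitting estimates of
\cite[Section 3]{jlt2} with a shorter proof, and the modulus
$\omega_\delta$ is taken from \cite[Section 5]{jlt2}.

The simplification comes from comparing the walk directly with its
limit, so that regularity is required of a single path which does not
depend on $N$. In \cite{jlt2} the walk is compared with an auxiliary
chain on a growing set. This calls for a cycle decomposition, second
moment estimates, several auxiliary scales, a limit theorem for the
auxiliary chain in the Skorohod topology, and a comparison of
topologies. None of these is needed here, and no result of
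\cite{bl,jlt1,jlt2,l} is used.

The results are stated in Section \ref{sec2}. Section \ref{sec3}
computes the rates of the trace, Section \ref{sec4} contains two
lemmas on trajectories, and Section \ref{sec5} completes the proof. The
last two sections are complements. In Section \ref{sec6} we give an
example concerning the definition of pseudo-transitivity, and in
Section \ref{sec7} we recover the coupling theorem from which the
results of \cite{jlt2} were originally deduced.

\section{Notation and results}
\label{sec2}

We usually omit the index $N$. Quantities which are undefined on an
event of vanishing probability are given arbitrary values there. Let
$\Psi(x_j)=j$ and $A_m=\{x_j : j\le \min\{m,\bb V\}\}$. For a fixed
environment, $\mb P_x$ and $\mb P_\mu$ denote the laws of the walk
started from a vertex $x$ and from a distribution $\mu$. The stationary
distribution $\nu$ of $X$ is proportional to $\deg(x) W_x$. We write
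$H_A$ for the hitting time of $A$, and $H^+_A$ for the first time, at
or after the first jump, at which the walk is in $A$.

Let $\X_n$ be the lazy simple random walk on $G_N$, $\HH_A$ its hitting
times and $\pi$ its stationary distribution. Apart from repetitions,
$\X$ and $X$ run through the same sequence of vertices, so they have
the same hitting distributions. The mixing time $\tmix$ of $\X$
satisfies \cite[Section 4.5]{lpw}
\begin{equation}
\label{mix}
\big\Vert\, \mb P_z[\X_{L\tmix}\in\cdot\,]-\pi \,\big\Vert_{TV}
\;\le\; 2^{-L}\;, \qquad z\in V_N\;,\; L\in\bb N\;.
\end{equation}
Fix radii $\ell=\ell_N>0$. Let $B(x,\ell)$ be the closed ball for the
graph distance $d$, and $R(x,\ell)$ its complement. The escape
probability from $x$ is
\[
v(x)\;=\;\mb P_x\big[H_{R(x,\ell)}<H^+_x\big]\;.
\]

\smallskip\noindent{\bf $K$-processes.}
We recall the construction of \cite{fm}, in the weighted form of
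\cite{bfggm,jlt2}. Let $\mb Z=(Z_j)$ and $\mb u=(u_j)$ be positive
sequences with $\sum_j Z_ju_j<\infty$, and let $k\in\bb N$. For each
$j$, let $\sigma^j_1<\sigma^j_2<\cdots$ be a Poisson process of rate
$u_j$, and let $\tau_0$, $\tau^j_i$ be mean one exponential variables,
all of these being independent. Set
\[
\Gamma(s)\;=\;Z_k\tau_0\;+\;\sum_{j\ge 1}\;
\sum_{i\,:\,\sigma^j_i\le s} Z_j\tau^j_i\;.
\]
This clock has finite mean and tends to infinity with $s$. The
$K$-process with parameter $(\mb Z,\mb u)$ starting from $k$ equals $k$
on $[0,\Gamma(0))$, equals $j$ on each interval
$[\Gamma(\sigma^j_i-),\Gamma(\sigma^j_i))$, and equals $\infty$
elsewhere. We need two properties.
\begin{itemize}
\item[({\bf K1})] Almost surely, Lebesgue almost every $t$ is interior
to one of these intervals. Indeed, those contained in $[0,\Gamma(s))$
are disjoint and have total length $\Gamma(s)$.
\item[({\bf K2})] For $m\ge k$, concatenating the intervals with labels
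in $\{1,\dots,m\}$ gives a Markov chain which starts from $k$ and jumps
from $i$ to $j\ne i$ at rate
\[
r_m(i,j)\;=\;\frac 1{Z_i}\,\frac{u_j}{u_1+\dots+u_m}\;\cdot
\]
Indeed, the successive labels of the superposition of the first $m$
Poisson processes are i.i.d., with law proportional to $u_j$.
\end{itemize}

\smallskip\noindent{\bf Topology.}
Fix $T>0$ and let $\Lambda$ be the Lebesgue measure. In \cite{jlt2},
functions on $[0,T]$ which are locally constant almost everywhere are
compared through
\[
d_T(f,g)\;=\;\inf_{I}\Big\{\Lambda(I)+\sup_{t\in[0,T]\setminus I}
|f(t)-g(t)|\Big\}\;,
\]
where $I$ runs over the Borel subsets of $[0,T]$ and functions which
agree almost everywhere are identified. All we use is the bound
\begin{equation}
\label{dT}
d_T(f,g)\;\le\;\lambda_T(f,g)\;:=\;\Lambda\{t\le T: f(t)\ne g(t)\}\;.
\end{equation}

\smallskip\noindent{\bf Main result.}
Let $\mf x$, $\mf y$ be independent uniform vertices of $G_N$. The
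first three hypotheses are those of \cite{jlt2}. For every
non-decreasing sequence of integers $J_N\to\infty$,
\begin{equation}
\tag{{\bf B0}}\label{B0}
\lim_{N\to\infty}\bb E\big[\nu(A_{J_N}^c)\big]\;=\;0\;.
\end{equation}
Typical balls are small:
\begin{equation}
\tag{{\bf B1}}\label{B1}
\lim_{N\to\infty}\bb E\big[\,|B(\mf x,2\ell)|/\bb V\,\big]\;=\;0\;.
\end{equation}
For some sequence $L=L_N\to\infty$, which we may take to be integer
valued,
\begin{equation}
\tag{{\bf B2}}\label{B2}
\lim_{N\to\infty}\bb E[\kappa(\mf x)]\;=\;0\;,\quad\text{where}\quad
\kappa(x)\;=\;\sup_{z\notin B(x,\ell)}\mb P_z[\HH_x\le L\tmix]\;.
\end{equation}

The graphs are \emph{pseudo-transitive} if, with probability tending to
one, there is an isomorphism from $B(\mf x,\ell)$ to $B(\mf y,\ell)$
which sends $\mf x$ to $\mf y$ and preserves the degrees in $G_N$. Such
an isomorphism matches the two walks until they leave the balls. Hence
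pseudo-transitivity implies that
\begin{equation}
\tag{{\bf P}}\label{P}
\frac{\deg(\mf x)}{\deg(\mf y)}\;\to\;1\quad\text{and}\quad
\frac{v(\mf x)}{v(\mf y)}\;\to\;1\quad\text{in probability}\;.
\end{equation}
The clause on degrees is automatic for regular graphs. It is not
written in the definition given in \cite{jlt2}, but the proof there
relies on it when it asserts that isomorphic balls have the same escape
probability. Without it the theorem is false, as we show in Section
\ref{sec6}.

Let $c_n^{-1}=\inf\{t\ge 0:\bb P[W>t]\le 1/n\}$, and let
$\mb W^N=(W_{x_1},\dots,W_{x_{\bb V}},0,0,\dots)$. Denote by
$\mb w=(w_1,w_2,\dots)$ the points, in decreasing order, of a Poisson
process on $(0,\infty)$ with intensity $\alpha w^{-1-\alpha}dw$. Their
sum is almost surely finite.

\begin{theorem}
\label{trans}
Assume \eqref{B0}--\eqref{B2}, and that the graphs are
pseudo-transitive or, more generally, satisfy \eqref{P}. Suppose that
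$\Psi(X^N_0)\to k\in\bb N$ in probability, and let
$\beta_N^{-1}=c_{\bb V}\,v(x_1)$. Then, for every $T>0$,
\begin{equation}
\label{conv}
\big(c_{\bb V}\mb W^N,\,\Psi(X^N_{\beta_N\,\cdot})\big)
\quad\text{converges weakly to}\quad(\mb w,K)
\end{equation}
for the product of the $L^1(\bb N)$ and $d_T$ topologies. Given
$\mb w$, $K$ is the $K$-process with parameter $(\mb w,1)$ starting
from $k$.
\end{theorem}

The second theorem allows degrees and escape probabilities to remain
random. Suppose that there are i.i.d.\ vectors $(D_j,E_j)$ with
$D_1\ge 1$, $0<E_1\le 1$ and $\bb E[D_1]<\infty$ such that, for every
$m$,
\begin{equation}
\tag{{\bf B3}}\label{B3}
\big(\deg(x_j),v(x_j)\big)_{j\le m}
\quad\text{converges weakly to}\quad (D_j,E_j)_{j\le m}\;.
\end{equation}
The hypothesis with this name in \cite{jlt2} implies ours. It
expresses the convergence through a coupling, and asks for
$\bb E[(D_1/E_1)^2]<\infty$.

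\begin{theorem}
\label{random}
Assume \eqref{B0}--\eqref{B3}. Suppose that $\Psi(X^N_0)\to k\in\bb N$
in probability, and let $\beta_N^{-1}=c_{\bb V}$. Then \eqref{conv}
holds for every $T>0$, where now $\mb w$ and $(D_j,E_j)_{j\ge 1}$ are
independent and, given these, $K$ is the $K$-process starting from $k$
with $Z_j=w_j/E_j$ and $u_j=D_jE_j$.
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of \cite{jlt2},
respectively.

\section{Hitting probabilities}
\label{sec3}

In this section we estimate the jump rates of the \emph{trace} of $X$
on a set $A$, the process obtained by deleting the time intervals spent
outside $A$.

Fix the environment. Call $A$ \emph{separated} if $|A|\ge 2$ and
$d(x,y)>\ell$ for all distinct $x,y\in A$. In this case $v>0$ on $A$.
Whenever $R(x,\ell)\ne\varnothing$, let $\eta_x$ be the law of
$X(H_{R(x,\ell)})$ under $\mb P_x$. Since the walk starts afresh at
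each return to $x$, conditioning on $\{H_{R(x,\ell)}<H^+_x\}$ does not
change this law. For $x,y$ in a separated set $A$, define
\begin{gather*}
q(x,y)\;=\;\mb P_{\eta_x}[X(H_A)=y]\;,\qquad
\rho(y)\;=\;\frac{\deg(y)\,v(y)}{\sum_{z\in A}\deg(z)\,v(z)}\;,\\
\varepsilon(A)\;=\;2^{-L}\;+\;\max_{x\in A}\,
\mb P_{\eta_x}[\HH_A<L\tmix]\;.
\end{gather*}

\begin{lemma}
\label{rates}
The trace of $X$ on a separated set $A$ is a Markov chain which jumps
from $x$ to $y\ne x$ at rate $v(x)\,q(x,y)/W_x$. Moreover,
$\Vert q(x,\cdot)-\rho\Vert_{TV}\le 2\varepsilon(A)$ for all $x\in A$.
\end{lemma}

\begin{proof}
By the strong Markov property, the trace is a Markov chain with rates
$W_x^{-1}\,\mb P_x[X(H^+_A)=y]$. As $x$ is the only point of $A$ in
$B(x,\ell)$, the walk can reach $y\ne x$ before returning to $x$ only
by escaping from this ball. Thus
\[
\mb P_x[X(H^+_A)=y]\;=\;v(x)\,q(x,y)\;,
\]
which is the first assertion.

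Multiplied by $\deg(x)$, the left-hand side is the sum of
$\prod_{0<i<n}\deg(z_i)^{-1}$ over all paths $x=z_0,z_1,\dots,z_n=y$
whose interior vertices avoid $A$. This sum is symmetric in $x$ and
$y$. Hence $\rho(x)q(x,y)=\rho(y)q(y,x)$, and summing over $x$ gives
\begin{equation}
\label{stat}
\rho\;=\;\sum_{x\in A}\rho(x)\,q(x,\cdot)\;.
\end{equation}

Let $p=\mb P_\pi[X(H_A)\in\cdot\,]$, and start the lazy walk from
$\eta_x$. By \eqref{mix}, the first point of $A$ which it visits from
time $L\tmix$ onwards has a law within $2^{-L}$ of $p$. This point is
$\X(\HH_A)$ unless $\HH_A<L\tmix$. So every row $q(x,\cdot)$ is within
$\varepsilon(A)$ of $p$ in total variation. By \eqref{stat}, so is
$\rho$.
\end{proof}

\begin{lemma}
\label{typical}
Assume \eqref{B1} and \eqref{B2}, and fix $m\ge 2$. Then $A_m$ is
separated with probability tending to one, and $\varepsilon(A_m)\to 0$
in probability.
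\end{lemma}

\begin{proof}
Let $b=\max_z|B(z,\ell)|/\bb V$. If $x\in B(z,\ell)$, then
$B(x,2\ell)\supset B(z,\ell)$. Applying this to the points of a largest
ball, we get
\[
b^2\;\le\;\frac 1{\bb V}\sum_{x}\frac{|B(x,2\ell)|}{\bb V}\;,
\]
so that $b\to 0$ in probability by \eqref{B1}.

Let $i\ne j$. Given $G_N$ and $x_i$, the vertex $x_j$ is uniform among
the other $\bb V-1$ vertices. It therefore lies in a prescribed ball
$B(z,\ell)$ with probability at most $2b$. The choice $z=x_i$ gives the
first assertion. Averaging over $z$ with respect to $\eta_{x_i}$ shows
that $\eta_{x_i}(B(x_j,\ell))$ has conditional mean at most $2b$, and
so tends to zero in probability. For $j=i$ this mass is zero. Finally,
\[
\varepsilon(A_m)\;\le\;2^{-L}\;+\;\sum_{i,j\le m}
\big\{\eta_{x_i}(B(x_j,\ell))+\kappa(x_j)\big\}\;,
\]
and each $\kappa(x_j)$ tends to zero in probability by \eqref{B2}.
\end{proof}

\section{Traces and time changes}
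\label{sec4}

We show here that two trajectories with the same trace are close, and
we recall how two traces can be made to coincide.

A \emph{path} is a function $f:[0,\infty)\to\bb N\cup\{\infty\}$ such
that each set $\{f=j\}$, $j\in\bb N$, is a locally finite union of
intervals $[a,b)$. Let $A\subset\bb N$ be a finite set in which the
paths considered spend an infinite amount of time. Put
\[
\mc T_f(t)\;=\;\Lambda\{s\le t:f(s)\in A\}\;,\qquad
\mc S_f(s)\;=\;\inf\{t:\mc T_f(t)>s\}\;.
\]
The trace of $f$ on $A$ is $f^A=f\circ\mc S_f$. We also set
\begin{align*}
\Delta_A(f)\;&=\;\Lambda\{t\le T+1: f(t)\notin A\}\;,\\
\omega_\delta(f)\;&=\;\Lambda\big\{t\le T: f\text{ is not constant on }
[t-\delta,t+\delta]\cap[0,\infty)\big\}\;.
\end{align*}

\begin{lemma}
\label{shift}
Let $0<\delta\le 1$. If $f^A=g^A$ on $[0,T]$, $\Delta_A(f)<\delta$ and
$\Delta_A(g)<\delta$, then
\[
\lambda_T(f,g)\;\le\;\delta+\omega_\delta(g)\;.
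\]
\end{lemma}

\begin{proof}
Take $t\le T$ with $f(t)\in A$, and let $s=\mc T_f(t)$ and
$t'=\mc S_g(s)$. Since $f$ stays in $A$ for a while after $t$, we have
$\mc S_f(s)=t$. Hence
\[
f(t)\;=\;f^A(s)\;=\;g^A(s)\;=\;g(t')\;.
\]
Now $t-\delta\le s\le t$, and $s\le t'\le s+\delta$ because
$\mc T_g(s+\delta)>s$. Thus $|t'-t|\le\delta$. It follows that
$f(t)\ne g(t)$ is possible only if $f(t)\notin A$ or if $g$ is not
constant within distance $\delta$ of $t$.
\end{proof}

\begin{lemma}
\label{couple}
Let $Y$, $Y'$ be Markov chains on a finite set, with the same initial
law and with rates $r$, $r'$. They can be coupled so that $Y_0=Y'_0$
and, for every $T$,
\[
P\big[Y_t\ne Y'_t\text{ for some }t\le T\big]\;\le\;
E\int_0^T\sum_{j\ne Y_t}|r(Y_t,j)-r'(Y_t,j)|\,dt\;.
\]
\end{lemma}

\begin{proof}
While both chains are at $i$, let them jump together to $j$ at rate
$\min\{r(i,j),r'(i,j)\}$, and let each jump alone at its remaining
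rate. Once they have separated, let them move independently. Until
then, separation occurs at the rate written inside the integral.
\end{proof}

\section{Scaling limit of trap models}
\label{sec5}

We first prove a convergence result which does not depend on the law of
the weights, and then deduce Theorems \ref{trans} and \ref{random} from
it. Given positive functions $\beta_N$, $\gamma_N$ of the environment,
let
\[
\xi^N_t\;=\;\Psi(X^N_{\beta_Nt})\;,\qquad
Z^N_j\;=\;\frac{W_{x_j}}{\beta_N\,v(x_j)}\;,\qquad
u^N_j\;=\;\gamma_N\deg(x_j)\,v(x_j)\;.
\]
Note that $\nu(x_j)$ is proportional to $Z^N_ju^N_j$. We identify $x_j$
with $j$, and hence $A_m$ with $\{1,\dots,m\}$.

\begin{theorem}
\label{general}
Assume \eqref{B0}--\eqref{B2}. Suppose that the environments are
defined on the same space as two random positive sequences $\mb Z$,
$\mb u$ with $\sum_jZ_ju_j<\infty$ almost surely, and that
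$(Z^N_j,u^N_j)\to(Z_j,u_j)$ in probability for every $j$. Then,
conditionally on these data, the process $\xi^N$ starting from $k$ can
be coupled with the $K$-process with parameter $(\mb Z,\mb u)$ starting
from $k$, in such a way that $\lambda_T(\xi^N,K)\to 0$ in probability.
\end{theorem}

\begin{proof}
Fix $m\ge\max\{k,2\}$. By Lemma \ref{rates}, if $A_m$ is separated, the
trace of $\xi^N$ on $A_m$ has rates $r^N_m(i,j)=q(x_i,x_j)/Z^N_i$, and
\[
\Big|\,q(x_i,x_j)-\frac{u^N_j}{u^N_1+\dots+u^N_m}\,\Big|
\;\le\;2\varepsilon(A_m)\;.
\]
By ({\bf K2}), the trace of $K$ on $A_m$ has rates $r_m(i,j)$. Let
\[
e_N(m)\;=\;\sum_{1\le i\ne j\le m}|r^N_m(i,j)-r_m(i,j)|
\;+\;\sum_{j\le m}|Z^N_ju^N_j-Z_ju_j|\;,
\]
with $e_N(m)=\infty$ if $\bb V<m$ or if $A_m$ is not separated. By
Lemma \ref{typical}, $e_N(m)\to 0$ in probability for each fixed $m$.
We may therefore choose a deterministic non-decreasing sequence
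$m_N\to\infty$ such that $e_N(m_N)\to 0$ in probability. Let
$A=A_{m_N}$.

Couple the two traces on $A$ by Lemma \ref{couple}. They then agree on
$[0,T]$, except with conditional probability at most $Te_N(m_N)$.
Extend this to a coupling of $\xi^N$ and $K$ by sampling each process
from its conditional law given its trace.

Since $\nu$ is stationary,
$\nu(x_k)\,\mb P_{x_k}[X_t\notin A]\le\nu(A^c)$ for all $t$. Hence
\[
\mb E_{x_k}\big[\Delta_A(\xi^N)\big]\;\le\;
(T+1)\,\frac{\nu(A^c)}{\nu(x_k)}\;=\;
(T+1)\,\frac{\nu(A^c)}{\nu(A)}\;
\frac{\sum_{j\le m_N}Z^N_ju^N_j}{Z^N_ku^N_k}\;\cdot
\]
On the right-hand side, the first ratio tends to zero in probability by
\eqref{B0}. By the choice of $m_N$, the second one converges in
probability to the finite limit $\sum_jZ_ju_j/(Z_ku_k)$. Thus
$\Delta_A(\xi^N)\to 0$ in probability.

The law of $K$ does not depend on $N$. By ({\bf K1}), almost surely,
$\Delta_{A_m}(K)\to 0$ as $m\to\infty$ and $\omega_\delta(K)\to 0$ as
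$\delta\to 0$. For each fixed $\delta\in(0,1]$, Lemma \ref{shift} now
shows that
\[
\lambda_T(\xi^N,K)\;\le\;\delta+\omega_\delta(K)
\]
with probability tending to one. It remains to let $\delta\to 0$.
\end{proof}

The law of the weights enters only through the following classical
fact \cite{lwz}, whose proof we recall.

\begin{lemma}
\label{weights}
Let $W_{(1)}\ge\dots\ge W_{(n)}$ be the order statistics of $n$
independent copies of $W$. Then $c_n(W_{(1)},\dots,W_{(n)},0,\dots)$
converges weakly to $\mb w$ in $L^1(\bb N)$.
\end{lemma}

\begin{proof}
Regular variation and Karamata's theorem \cite[Chapter 1]{bgt} give,
for $t>0$,
\[
n\,\bb P[c_nW>t]\;\to\;t^{-\alpha}\;,\qquad
n\,\bb E[c_nW\,;\,c_nW\le t]\;\to\;\frac{\alpha}{1-\alpha}\,t^{1-\alpha}\;.
\]
By the first limit and the Poisson approximation, the first $m$
coordinates converge jointly to $(w_1,\dots,w_m)$. By the second limit
and Markov's inequality, for $a,t>0$,
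\[
\limsup_{n\to\infty}\,\bb P\Big[\sum_{j>m}c_nW_{(j)}>a\Big]\;\le\;
\bb P[w_m\ge t]\;+\;\frac{\alpha\,t^{1-\alpha}}{(1-\alpha)\,a}\;\cdot
\]
The right-hand side vanishes as $m\to\infty$ and then $t\to 0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{trans} and \ref{random}]
Changing the walk on an event of vanishing probability, we may assume
that it starts from $x_k$. Given the graph and the order of its
vertices, $\mb W^N$ consists of the order statistics of $\bb V$ copies
of $W$. Since $\bb V\to\infty$ in probability, Lemma \ref{weights}
shows that $c_{\bb V}\mb W^N$ converges weakly to $\mb w$, and that it
is asymptotically independent of the degrees and the escape
probabilities.

For Theorem \ref{trans}, take $\gamma_N^{-1}=\deg(x_1)v(x_1)$, so that
\[
Z^N_j\;=\;c_{\bb V}W_{x_j}\,\frac{v(x_1)}{v(x_j)}\;,\qquad
u^N_j\;=\;\frac{\deg(x_j)\,v(x_j)}{\deg(x_1)\,v(x_1)}\;\cdot
\]
For $j\ge 2$, the pair $(x_1,x_j)$ is distributed as $(\mf x,\mf y)$
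conditioned on $\mf x\ne\mf y$. By \eqref{P}, both ratios tend to $1$
in probability. We set $(Z_j,u_j)=(w_j,1)$.

For Theorem \ref{random}, take $\gamma_N=1$, so that
$Z^N_j=c_{\bb V}W_{x_j}/v(x_j)$ and $u^N_j=\deg(x_j)v(x_j)$. We use
\eqref{B3} and set $(Z_j,u_j)=(w_j/E_j,D_jE_j)$. The sum
$\sum_jZ_ju_j=\sum_jw_jD_j$ is almost surely finite, because its
conditional mean given $\mb w$ is $\bb E[D_1]\sum_jw_j$.

In both cases $(c_{\bb V}\mb W^N,\mb Z^N,\mb u^N)$ converges weakly to
$(\mb w,\mb Z,\mb u)$ in the Polish space
$L^1(\bb N)\times\bb R^{\bb N}\times\bb R^{\bb N}$. By Skorohod's
representation theorem we may realize this convergence almost surely,
and then sample each environment from its conditional law given the
corresponding triple. Theorem \ref{general} and \eqref{dT} provide
couplings under which both $\Vert c_{\bb V}\mb W^N-\mb w\Vert_{L^1}$
and $d_T(\xi^N,K)$ tend to zero in probability. This proves
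\eqref{conv}.
\end{proof}

\section{Pseudo-transitive graphs}
\label{sec6}

We show in this section that Theorem \ref{trans} fails if
pseudo-transitivity is taken to mean only that the subgraphs induced on
typical balls are isomorphic. The reason is that these subgraphs do not
record the edges which leave the balls.

Let $\ell=N\ge 2$ and $s=N^2$. A \emph{block} consists of layers
$S_0,\dots,S_\ell$, with $|S_0|=N^4$ and $|S_i|=s$ for $i\ge 1$, in
which every vertex of $S_i$ is joined to every vertex of $S_{i+1}$. The
graph $G_N$ is made of $2n$ blocks and one further vertex $o$, where
$n=n_N\ge s$ will be taken large. The vertex $o$ is joined to $a$
vertices of the last layer of each block, with $a=1$ for half of the
blocks and $a=2$ for the others.

With probability tending to one, a uniform vertex $x$ lies in a layer
$S_0$. Then $B(x,\ell)$ is exactly its block, so typical rooted balls
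are isomorphic as induced subgraphs. The three hypotheses also hold.
\begin{itemize}
\item All degrees are at least $s$, and their average is at most $3s$.
Given the ranked weights, the mean of $\nu(A_J^c)$ is thus at most
$3\sum_{j>J}W_{x_j}/W_{x_1}$. So \eqref{B0} follows from Lemma
\ref{weights}.
\item For $x$ in a layer $S_0$, the ball $B(x,2\ell)$ misses the layers
$S_0$ of all other blocks. This gives \eqref{B1}.
\item From any vertex, the lazy walk is at $o$ at time $\ell+1$ with a
probability bounded below independently of $n$. Hence $\tmix$ is
bounded independently of $n$. At each step, a walk outside a given
block enters it with probability at most $1/n$. So \eqref{B2} holds
with $L_N=N$ if $n_N$ grows fast enough.
\end{itemize}

For $x\in S_0$, the quantity $[\deg(x)v(x)]^{-1}=[s\,v(x)]^{-1}$ is the
effective resistance between $x$ and $o$. It is at least $1/a$. It is
at most $1/a+\ell/s$ by Thomson's principle \cite[Chapter 9]{lpw},
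because $x$ is joined to each vertex of $S_\ell$ by $s$ edge-disjoint
paths of length $\ell$. Thus $s\,v(x)=a+o(1)$.

The argument of Section \ref{sec5}, with the time scale of Theorem
\ref{trans}, now gives convergence to the $K$-process with
$Z_j=w_ja_1/a_j$ and $u_j=a_j/a_1$, where the $a_j$ are i.i.d.\ uniform
on $\{1,2\}$ and independent of $\mb w$. Take $k=2$. Given $\mb w$, the
limit stays at $2$ throughout $[0,T]$ with probability
\[
\tfrac 14\,e^{-T/(2w_2)}\;+\;\tfrac 12\,e^{-T/w_2}\;+\;
\tfrac 14\,e^{-2T/w_2}\;.
\]
For the $K$-process with parameter $(\mb w,1)$ this probability is
$e^{-T/w_2}$. The two laws are therefore different.

\section{Approximation by a chain on the deep traps}
\label{sec7}

The proof in \cite{jlt2} goes through an approximation of the walk by a
chain on a growing set of traps \cite[Theorem 6.2]{jlt2}. We did not
need this result, but it also follows from Lemmas \ref{rates},
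\ref{shift} and \ref{couple}.

In this section the weighted graphs are deterministic. Fix integer
sequences $M_N$, $\ell_N$, $L_N$ increasing to infinity, with
$M_N\le\bb V$, and time scales $\beta_N$. Let $A=A_{M_N}$ and
$Z(x)=W_x/(\beta_Nv(x))$, and write $\nu_B$ for $\nu$ conditioned on
$B$. The hypotheses are the following, where $B=A_{J_N}$ and $J_N\le
M_N$ is any sequence increasing to infinity.
\begin{itemize}
\item[({\bf A0})] $\nu(B^c)\to 0$.
\item[({\bf A1})] For large $N$, distinct points of $A$ are at distance
greater than $2\ell+1$.
\item[({\bf A2})] $E_{\nu_B}[Z]$ and $|B|^{-1}E_{\nu_B}[1/Z]$ are
bounded in $N$.
\item[({\bf A3})] $M_N^2\,2^{-L}\to 0$ and $M_N^3\,\kappa_N\to 0$,
where $\kappa_N=\max_{x\in A}\max_{z\notin B(x,\ell)}
\mb P_z[\HH_x<L\tmix]$.
\end{itemize}
Let $Y^N$ be the chain on $A$ which waits at $x$ an exponential time of
mean $Z(x)$ and then draws its next position from $\rho$. Its
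stationary distribution is $\nu_A$.

\begin{theorem}
\label{finite}
Under {\rm ({\bf A0})--({\bf A3})}, there are couplings of $\xi^N$ and
$Y^N$ such that $\xi^N_0=Y^N_0$ has law $\rho$ and
$\lambda_T(\xi^N,Y^N)\to 0$ in probability for every $T$.
\end{theorem}

\begin{proof}
By ({\bf A1}), each $\eta_x$, $x\in A$, is carried by the complement of
all the balls $B(y,\ell)$, $y\in A$. Hence
$\varepsilon:=\varepsilon(A)\le 2^{-L}+M_N\kappa_N$, and
$M_N\varepsilon\to 0$. Let $C$ be a bound for $E_{\nu_A}[Z]$.

Start $Y=Y^N$ from $\nu_A$. Its first waiting time is at most $2C$ with
probability at least $1/2$, and is followed by an independent copy of
the chain started from $\rho$. By stationarity, for $h\ge 0$,
\begin{equation}
\label{dom}
E_\rho\int_0^Th(Y_t)\,dt\;\le\;C_T\,E_{\nu_A}[h]\;,\qquad
C_T=2(T+2C)\;.
\end{equation}
By Lemmas \ref{rates} and \ref{couple}, the chain $Y$ and the trace of
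$\xi^N$ on $A$, both started from $\rho$, can be coupled so as to agree
on $[0,T]$ except with probability
$4C_T\,\varepsilon\,E_{\nu_A}[1/Z]=O(M_N\varepsilon)$. Extend the
coupling to $\xi^N$ as before.

Next, start $\xi^N$ from $\nu_A$, and let $\theta$ be the first time it
is in $A$ once it has left the ball around its starting point. By Lemma
\ref{rates}, the law of $\xi^N_\theta$ is within $2\varepsilon$ of
$\rho$. The time spent in $A$ before $\theta$ has mean
$E_{\nu_A}[Z]\le C$. Suppose that this time is at most $S$, and that
the time spent outside $A$ up to $S+T+2$ is less than $\delta\le 1$.
Then $\theta\le S+1$, so $\Delta_A(\xi^N_{\theta+\cdot})<\delta$. By
the strong Markov property and the stationarity of $\nu$,
\[
\mb P_\rho\big[\Delta_A(\xi^N)\ge\delta\big]\;\le\;
2\varepsilon\;+\;\frac CS\;+\;
\frac{S+T+2}{\delta}\,\frac{\nu(A^c)}{\nu(A)}\;\cdot
\]
Letting $N\to\infty$ and then $S\to\infty$, we see that
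$\Delta_A(\xi^N)\to 0$ in $\mb P_\rho$-probability. Choose
$\delta_N\to 0$ with $\mb P_\rho[\Delta_A(\xi^N)\ge\delta_N]\to 0$, and
then $B=A_{J_N}$ with $J_N\le M_N$ increasing to infinity and
$J_N\delta_N\to 0$.

From $x$, the chain $Y$ moves within time $2\delta_N$ with probability
at most $\min\{1,2\delta_N/Z(x)\}$. By \eqref{dom},
\[
E_\rho\big[\omega_{\delta_N}(Y)\big]\;\le\;\delta_N\;+\;
C_T\big\{\nu_A(B^c)+2\delta_N\,E_{\nu_B}[1/Z]\big\}\;,
\]
which tends to zero by ({\bf A0}) and ({\bf A2}). Lemma \ref{shift},
with $f=\xi^N$ and $g=Y$, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl} J. Beltr\'an, C. Landim: Tunneling and metastability of
continuous time Markov chains. J. Stat. Phys. {\bf 140}, 1065--1114
(2010).

\bibitem{bc} G. Ben Arous, J. \v{C}ern\'y: Dynamics of trap models. In
\emph{Mathematical Statistical Physics}, Les Houches Session LXXXIII.
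Elsevier, 2006.

\bibitem{bfggm} S. C. Bezerra, L. R. G. Fontes, R. J. Gava, V. Gayrard,
P. Mathieu: Scaling limits and aging for asymmetric trap models on the
complete graph and $K$-processes. arXiv:1202.4101 (2012).

\bibitem{bgt} N. H. Bingham, C. M. Goldie, J. L. Teugels: \emph{Regular
Variation}. Cambridge University Press, 1987.

\bibitem{bou} J.-P. Bouchaud: Weak ergodicity breaking and aging in
disordered systems. J. Phys. I France {\bf 2}, 1705--1713 (1992).

\bibitem{fl} L. R. G. Fontes, P. H. S. Lima: Convergence of symmetric
trap models in the hypercube. In \emph{New Trends in Mathematical
Physics}. Springer, 2009.

\bibitem{fm} L. R. G. Fontes, P. Mathieu: $K$-processes, scaling limit
and aging for the trap model in the complete graph. Ann. Probab.
{\bf 36}, 1322--1358 (2008).

\bibitem{jlt1} M. Jara, C. Landim, A. Teixeira: Quenched scaling limits
of trap models. Ann. Probab. {\bf 39}, 176--223 (2011).

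\bibitem{jlt2} M. Jara, C. Landim, A. Teixeira: Universality of trap
models in the ergodic time scale. Ann. Probab. {\bf 42}, 2497--2557
(2014). Statements and numbering are quoted from the 2012 preprint,
arXiv:1208.5675.

\bibitem{l} C. Landim: A topology for limits of Markov chains.
Stochastic Process. Appl. {\bf 125} (2015); arXiv:1310.3646.

\bibitem{lwz} R. LePage, M. Woodroofe, J. Zinn: Convergence to a stable
distribution via order statistics. Ann. Probab. {\bf 9}, 624--632
(1981).

\bibitem{lpw} D. A. Levin, Y. Peres, E. L. Wilmer: \emph{Markov Chains
and Mixing Times}. American Mathematical Society, 2009.

\end{thebibliography}

\end{document}
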